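\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oJ}{\overline{J}}

\begin{document}
\title[The duals of Zagier's rank three Nahm sums]{A Short Proof that the Duals of Zagier's Rank Three Nahm Sums are Modular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shi and Wang completed the proof that every Nahm sum dual to one of Zagier's rank three examples is modular. We give a short proof of their theorem. By the orthogonality of the $q$-Hermite polynomials, the four sums dual to Example 9, the hardest case, are four consecutive Laurent coefficients of one product of Jacobi theta functions. The same method and two elementary reductions settle all of Examples 7--12. We also recover, without computer algebra, the three product formulas that Shi and Wang single out as their main results.
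\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

The Rogers--Ramanujan identities \cite{Rogers}
\[
\sum_{n\ge0}\frac{q^{n^2+an}}{(q;q)_n}=\frac{1}{(q^{1+a},q^{4-a};q^5)_\infty},\qquad a=0,1,
\]
show that a $q$-hypergeometric series can be a power of $q$ times a modular function. Here $q=e^{2\pi\ii\tau}$ with $\operatorname{Im}\tau>0$, $(a;q)_n=\prod_{0\le s<n}(1-aq^s)$, and several arguments denote a product. We omit the base when it is $q$, and put
\[
J_m=(q^m;q^m)_\infty,\quad J_{a,m}=(q^a,q^{m-a},q^m;q^m)_\infty,\quad \oJ_{a,m}=(-q^a,-q^{m-a},q^m;q^m)_\infty .
\]
The coefficient of $z^m$ in $F$ is written $[z^m]F$.

Nahm's problem asks for which rational triples $(A,B,C)$, with $A$ a positive definite $r\times r$ matrix, the \emph{Nahm sum}
\[
f_{A,B,C}(q)=\sum_{n\in\Z_{\ge0}^r}\frac{q^{\frac12n^{\mathrm T}An+B^{\mathrm T}n+C}}{(q)_{n_1}\cdots(q)_{n_r}}
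\]
is modular. Zagier \cite[Table 3]{Zagier} found twelve sets of candidates with $r=3$, known as Examples 1--12, and Wang \cite{Wang} finished the proof that they are modular. Zagier also proposed that modularity should pass to the \emph{dual} triple
\[
(A^\star,B^\star,C^\star)=\Big(A^{-1},\ A^{-1}B,\ \tfrac12B^{\mathrm T}A^{-1}B-\tfrac r{24}-C\Big).
\]
This fails in general (see the account in \cite[Section 1]{SW}), so the duals of his examples need proofs of their own.

Examples 4 and 5 have singular matrices and hence no duals. Milas and Wang \cite{MW} treated the dual of Example 6. Cao and Wang \cite{CW} covered three of the five cases of Example 7, and Shi and Wang \cite{SW-tadpole} four of the five cases of Example 11. Shi and Wang \cite{SW} then settled all the rest. Goswami \cite{Goswami} gave an independent proof for Example 12. Our aim is a simpler proof of the resulting theorem.

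\begin{theorem}[Shi--Wang]\label{thm-main}
If $(A,B,C)$ is a triple in Zagier's rank three list with $A$ positive definite, then $f_{A^\star,B^\star,C^\star}(q)$ is modular. For Examples 7--12 it is a finite linear combination of infinite products, each modular of weight zero.
\end{theorem}

We also prove the explicit identities in \cite[Theorems 1.1--1.3]{SW}. After $q\mapsto q^4$, the sums dual to Example 9 are
\[
M^{(h)}(q)=\sum_{i,j,k\ge0}\frac{q^{(i-j)^2+(j-k)^2+k^2+\ell_h}}{(q^4;q^4)_i(q^4;q^4)_j(q^4;q^4)_k},\qquad
(\ell_1,\ell_2,\ell_3,\ell_4)=(0,\,2i-2j,\,2i-2k,\,2i).
\]
Put
\[
\cA_0(q)=\frac{\oJ_{3,10}}{J_{1,5}},\quad \cA_1(q)=\frac{\oJ_{2,10}}{J_{1,5}},\quad
\cB_0(q)=q\frac{\oJ_{1,10}}{J_{2,5}},\quad \cB_1(q)=\frac{\oJ_{4,10}}{J_{2,5}},
\]
and for $k=0,1$ let
\begin{equation}\label{F-def}
\begin{aligned}
\cF_k^{(1)}&=q^{k}\tfrac{J_2^2}{J_4^3}\big(\cA_k(q^4)(J_{86,180}-q^{16}J_{14,180})-\cB_k(q^4)(q^2J_{58,180}+q^{12}J_{22,180})\big),\\
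\cF_k^{(2)}&=q^{k-1}\tfrac{J_2^2}{J_4^3}\big(\cB_k(q^4)(J_{78,180}+q^{6}J_{42,180})-\cA_k(q^4)(q^2J_{66,180}+q^{20}J_{6,180})\big),\\
\cF_k^{(3)}&=q^{k}\tfrac{J_2^2}{J_4^3}\big(\cA_k(q^4)(q^8J_{34,180}-J_{74,180})+\cB_k(q^4)(q^6J_{38,180}+q^{20}J_{2,180})\big),\\
\cF_k^{(4)}&=q^{k-1}\tfrac{J_2^2}{J_4^3}\big(\cA_k(q^4)(q^6J_{46,180}+q^{12}J_{26,180})-\cB_k(q^4)(J_{82,180}+q^{2}J_{62,180})\big).
\end{aligned}
\end{equation}

\begin{theorem}\label{thm-9}
For $h=1,2,3,4$ we have
\begin{align}
M^{(h)}(q)&=\frac{q^{1-h}}{J_4^2}\,[z^h]\Big(\sum_{d\in\Z}q^{d^2}z^d\Big)^3(-z,-q^4/z;q^4)_\infty(q^4z^2,q^4/z^2;q^8)_\infty \label{M-coeff}\\
&=-\cF_0^{(h)}(q)+\cF_1^{(h)}(q)+2\ii^{h-1}\cF_0^{(h)}(\ii q)+2\ii^{h-2}\cF_1^{(h)}(\ii q).\label{M-prod}
\end{align}
\end{theorem}

Formula \eqref{M-coeff} is not in \cite{SW}, and it already implies modularity. Formula \eqref{M-prod} is \cite[Theorem 1.1]{SW}. The third coefficient is printed there as $2\ii^{h-2}$, but the proof given there also yields $2\ii^{h-1}$.

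The next two theorems concern Examples 11 and 12. Their products are those of \cite[Theorems 1.2 and 1.3]{SW}, term by term, in shorter notation.

\begin{theorem}\label{thm-11}
We have
\[
\sum_{i,j,k\ge0}\frac{q^{i^2+3j^2+4k^2-2ij+4jk+2j+4k}}{(q^4;q^4)_i(q^4;q^4)_j(q^4;q^4)_k}=\frac{J_2^2J_3J_8J_{12}}{J_1J_4^3J_6}.
\]
\end{theorem}

\begin{theorem}\label{thm-12}
With $P=\frac32i^2+\frac72j^2+4k^2-4ij-3ik+4jk$ we have
\begin{align*}
\sum_{i,j,k\ge0}\frac{q^{P+\frac12i-\frac32j+2k}}{(q^5;q^5)_i(q^5;q^5)_j(q^5;q^5)_k}
&=\frac{J_{10}}{J_5^2J_{5,25}}\big(2\oJ_{5,25}\oJ_{10,25}+q\oJ_{5,25}^2+4q^2\oJ_{10,50}\oJ_{15,50}\big),\\
\sum_{i,j,k\ge0}\frac{q^{P+\frac52i-\frac52j}}{(q^5;q^5)_i(q^5;q^5)_j(q^5;q^5)_k}
&=\frac{J_{10}}{J_5^2J_{10,25}}\big(\oJ_{10,25}^2+2q\oJ_{5,25}\oJ_{10,25}+4q^4\oJ_{5,50}\oJ_{20,50}\big).
\end{align*}
\end{theorem}

The main idea is as follows. The weight function of the $q$-Hermite polynomials is essentially the product of the four Jacobi theta functions. Their generating function $1/(uz,u/z)_\infty$ cancels one of the four when $u=1$ or $u=q^{1/2}$. So if a theta product has $q$-Hermite coefficients $f(n)$, then $\sum f(n)u^n/(q)_n$ is a Laurent coefficient of another theta product, and is therefore modular. The sums dual to Examples 9 and 11 have exactly this shape. The other examples reduce to these, to theta series, or to rank one sums of the same shape.

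For Examples 7--12, the proof in \cite{SW} draws on about twenty single-sum identities, ${}_2\phi_1$ and ${}_3\phi_2$ transformations, Schur's polynomial identities, rank four tadpole sums, and theta identities verified by computer. Our proof of their modularity needs only the $q$-binomial theorem, the triple product, the Durfee rectangle identity and the basic properties of the $q$-Hermite polynomials. Four identities of Rogers are used afterwards, only to match the products in Theorems \ref{thm-9} and \ref{thm-12}. Like \cite{SW}, we quote \cite{MW} for Example 6. Outside Theorems \ref{thm-9}--\ref{thm-12} we do not convert our formulas to the particular products displayed in \cite{SW}. We do not treat the further results \cite[Theorems 1.4--1.7]{SW}, which concern other Nahm sums.

Expanding products in $q$-Hermite polynomials is the method of Rogers \cite{Rogers}. It was recast through orthogonality by Garrett, Ismail and Stanton \cite{GIS}; see also \cite{CLS,Rosengren}. Closest to our argument is the work of Cherednik and Feigin \cite{CF}, who obtain modular Nahm-type sums by expanding products of theta functions in these polynomials. The two expansions in Lemma \ref{lem-expand} are known from \cite{CF} and \cite{Rogers}, respectively. Lemma \ref{lem-reduce} condenses the argument of Shi and Wang for Example 12, which turns out to cover part of Example 8 as well. All lemmas are proved below.

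Section \ref{sec-pre} contains the lemmas, and Section \ref{sec-dual} applies them to the examples in turn.

\section{Preliminaries}\label{sec-pre}

By analytic continuation it suffices to prove all identities for $0<q<1$. We write $p=q^{1/2}$ and $(az^{\pm m})_\infty=(az^m,az^{-m};q)_\infty$. An index $n$ occurring in a denominator $(q)_n$ runs over $\Z_{\ge0}$.

\subsection{Some classical identities}
We use the $q$-binomial theorem in the form
\begin{equation}\label{qbin}
\frac{(-tz)_\infty}{(uz)_\infty}=\sum_n\frac{\pi_nz^n}{(q)_n},\qquad \pi_n=\prod_{s=0}^{n-1}(u+tq^s),\quad |uz|<1 .
\end{equation}
The cases $t=0$ and $u=0$ are Euler's identities. We also need its terminating case, Jacobi's triple product, and the Durfee rectangle identity (see \cite[Chapters 2 and 3]{Andrews}):
\begin{gather}
\frac{(-z)_n}{(q)_n}=\sum_{a+b=n}\frac{q^{\binom a2}z^a}{(q)_a(q)_b},\label{finite}\\
(q,-z,-q/z)_\infty=\sum_{n\in\Z}q^{\binom n2}z^n,\label{jtp}\\
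\sum_{a-b=d}\frac{q^{ab}}{(q)_a(q)_b}=\frac1{(q)_\infty}\qquad(d\in\Z).\label{durfee}
\end{gather}

\subsection{Theta functions}
A \emph{theta constant} is a nonzero series $\sum_{n\in\Z}(\pm1)^nq^{\kappa(n+\rho)^2}$ with $\kappa>0$ and $\rho$ rational. It is a modular form of weight $1/2$ on a congruence subgroup, and an infinite product by \eqref{jtp}. One example is $\eta=q^{1/24}(q)_\infty$. Let $\M_0$ be the $\mathbb C$-algebra generated by the quotients of two theta constants, and put $\M_C=q^{-C}\M_0$. For Examples 7--12, Theorem \ref{thm-main} will follow from
\begin{equation}\label{goal}
f_{A^\star,B^\star,0}\in\M_{C^\star}.
\end{equation}

Clearly $\M_C\M_{C'}\subseteq\M_{C+C'}$, and $q\mapsto p$ sends $\M_C$ to $\M_{C/2}$. Writing the products as eta quotients gives
\begin{equation}\label{weber}
(-q)_\infty=\tfrac12(-1)_\infty\in\M_{1/24},\qquad(-q^{1/2})_\infty\in\M_{-1/48}.
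\end{equation}
If $\chi:\Z\to\M_C$ is periodic and $\beta$ is rational, then completing the square and splitting into residue classes gives
\begin{equation}\label{gauss}
\frac1{(q)_\infty}\sum_{d\in\Z}\chi(d)q^{\kappa d^2+\beta d}\in\M_{C+\beta^2/(4\kappa)-1/24}.
\end{equation}

For a positive integer $N$, let $\cJ_N$ be the set of series
\[
\Phi(z)=\frac1\eta\sum_{m\in\frac12\Z}\{\Phi\}_m\,q^{m^2/(2N)}z^m
\]
whose normalized coefficients $\{\Phi\}_m$ lie in $\M_0$ and are periodic in $m$. Thus
\begin{equation}\label{normalize}
(q)_\infty[z^m]\Phi=q^{m^2/(2N)-1/24}\{\Phi\}_m .
\end{equation}
The following is the usual multiplication rule for theta functions.

\begin{lemma}\label{lem-theta}
If $\Phi\in\cJ_N$ and $\Phi'\in\cJ_{N'}$, then $\Phi\Phi'\in\cJ_{N+N'}$.
\end{lemma}
\begin{proof}
Completing the square, we find
\[
\{\Phi\Phi'\}_m=\frac1\eta\sum_{n\in\frac12\Z}\{\Phi\}_n\{\Phi'\}_{m-n}\,q^{\frac{N+N'}{2NN'}\left(n-\frac{Nm}{N+N'}\right)^2}.
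\]
This lies in $\M_0$ by \eqref{gauss}. If $L$ is a common period of the two coefficient sequences, the summand is invariant under $(m,n)\mapsto(m+L(N+N'),n+LN)$. Hence the sum is periodic in $m$.
\end{proof}

By \eqref{jtp}, $\cJ_1$ contains
\begin{align*}
\vartheta_1&=q^{1/12}(z^{1/2}-z^{-1/2})(qz^{\pm1})_\infty,&\vartheta_3&=q^{-1/24}(-q^{1/2}z^{\pm1})_\infty,\\
\vartheta_2&=q^{1/12}(z^{1/2}+z^{-1/2})(-qz^{\pm1})_\infty,&\vartheta_4&=q^{-1/24}(q^{1/2}z^{\pm1})_\infty .
\end{align*}
Their nonzero coefficients are $\{\vartheta_1\}_{n+1/2}=\{\vartheta_4\}_n=(-1)^n$ and $\{\vartheta_2\}_{n+1/2}=\{\vartheta_3\}_n=1$ for $n\in\Z$. We put
\[
\Theta=\frac1{(q)_\infty}\sum_{d\in\Z}q^{d^2/4}z^d,\qquad \phi=q^{-1/24}\Theta,\qquad
\Psi=\vartheta_2\vartheta_3\vartheta_4,\qquad\Psi'=\vartheta_1\vartheta_2\vartheta_3 .
\]
Let $\Theta_k$ and $\phi_k$ be the parts of $\Theta$ and $\phi$ with $d\equiv k\pmod 2$. Then $\phi,\phi_0,\phi_1\in\cJ_2$ and $\Psi,\Psi'\in\cJ_3$. Under $z\mapsto1/z$, the functions $\vartheta_1$ and $\Psi'$ change sign and the others are fixed.

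The operation $\Phi(z)\mapsto q^{N/8}z^{N/2}\Phi(q^{1/2}z)$ on $\cJ_N$ respects products and replaces $\{\Phi\}_m$ by $\{\Phi\}_{m-N/2}$. It acts by $\phi_0\leftrightarrow\phi_1$, $\vartheta_2\leftrightarrow\vartheta_3$ and $\vartheta_4\mapsto\vartheta_1\mapsto-\vartheta_4$. Applying it once and twice, respectively, we obtain
\begin{gather}
\{\phi^3\Psi'\}_m=\{\phi^3\Psi\}_{9/2-m},\label{half}\\
\{\Phi\}_{-m}=\{\Phi\}_m=-\{\Phi\}_{m+N}\quad\text{for }(\Phi,N)=(\phi_k\Psi,5),\ (\phi\vartheta_2\Psi,6).\label{period}
\end{gather}

\subsection{The $q$-Hermite polynomials}
Define
\[
h_n=\sum_{a+b=n}\frac{z^{a-b}}{(q)_a(q)_b},\qquad H_n=(q)_nh_n,\qquad
\langle F\rangle=\frac{(q)_\infty}2\,[z^0]\,(z^{\pm2})_\infty F(z),
\]
where coefficients are taken on the circle $|z|=1$. The $H_n$ are the continuous $q$-Hermite polynomials. Their recurrence, generating function and orthogonality relation are \cite[Section 13.1]{Ismail}
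\begin{gather}
(z+z^{-1})H_n=H_{n+1}+(1-q^n)H_{n-1},\label{rec}\\
\sum_{n\ge0}h_nu^n=\frac1{(uz^{\pm1})_\infty}\quad(|u|<1),\qquad\langle h_mh_n\rangle=\frac{\delta_{m,n}}{(q)_n}.\label{orth}
\end{gather}
On the circle, $|h_n|\le(n+1)/(q)_\infty^2$. In every series $\sum f(n)h_n$ below, $f(n)$ decays at least geometrically, so we may rearrange and integrate termwise.

\begin{lemma}\label{lem-expand}
For $m\ge0$, $t\ge0$, $0\le u<1$ and $\pi_n$ as in \eqref{qbin}, we have
\begin{align}
H_m\Theta&=\sum_{n\ge0}q^{(n-m)^2/4}h_n,\label{kernel}\\
\frac{(-tz^{\pm1})_\infty}{(uz^{\pm1})_\infty}&=\sum_{j,k\ge0}\frac{q^{\binom k2}t^k\pi_{j+k}}{(q)_k}\,h_j .\label{rogers-exp}
\end{align}
\end{lemma}
\begin{proof}
For $m=0$, the coefficient of $z^d$ in \eqref{kernel} is \eqref{durfee}. Let $G_m$ be the right side of \eqref{kernel}. By \eqref{rec}, the coefficient of $h_n$ in $(z+z^{-1})G_m$ is
\[
q^{(n-m+1)^2/4}+(1-q^n)q^{(n-m-1)^2/4}=q^{(n-m-1)^2/4}+(1-q^m)q^{(n-m+1)^2/4}.
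\]
So $(z+z^{-1})G_m=G_{m+1}+(1-q^m)G_{m-1}$, and \eqref{kernel} follows by induction.

Next, write $(-t/z)_\infty=(-t/z)_a(-tq^a/z)_\infty$. Then \eqref{finite} and \eqref{qbin} give
\[
\frac{\pi_az^a}{(q)_a}\cdot\frac{(-t/z)_\infty}{(u/z)_\infty}
=\sum_{k+c=a}\frac{q^{\binom k2}t^kz^{c}}{(q)_k(q)_c}\sum_b\frac{\pi_{a+b}z^{-b}}{(q)_b}.
\]
Summing over $a$ and putting $j=b+c$, we get \eqref{rogers-exp}.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem-key}
If $F=\sum_{n\ge0}f(n)h_n$ and $f(n)$ decays geometrically, then
\begin{align}
\sum_n\frac{f(n)}{(q)_n}&=(q)_\infty[z^{1/2}]F\Psi,\label{key1}\\
\sum_n\frac{f(n+1)}{(q)_n}&=(q)_\infty[z^{3/2}]F\Psi,\label{key2}\\
\sum_n\frac{q^{n/2}f(n)}{(q)_n}&=q^{-1/8}(q)_\infty[z^1]F\Psi'.\label{key3}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{orth}, for $0\le u<1$,
\begin{equation}\label{parseval}
\sum_n\frac{f(n)u^n}{(q)_n}=\Big\langle\frac{F}{(uz^{\pm1})_\infty}\Big\rangle .
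\end{equation}
This extends to $u=1$ by dominated convergence, since $|1-z|\le2|1-uz|$ on the circle. From $(z^2)_\infty=(z,-z,q^{1/2}z,-q^{1/2}z)_\infty$ we get
\[
\frac{(z^{\pm2})_\infty}{(z^{\pm1})_\infty}=(z^{1/2}+z^{-1/2})\Psi,\qquad
\frac{(z^{\pm2})_\infty}{(q^{1/2}z^{\pm1})_\infty}=q^{-1/8}(z^{-1}-z)\Psi'.
\]
Under $z\mapsto1/z$, $F\Psi$ is fixed and $F\Psi'$ changes sign. Hence $u=1$ gives \eqref{key1} and $u=q^{1/2}$ gives \eqref{key3}.

Now subtract the case $u=q$ of \eqref{parseval} from the case $u=1$. The left side becomes that of \eqref{key2}. On the right, $z^{1/2}+z^{-1/2}$ is multiplied by $1-(1-z)(1-z^{-1})$ and becomes $z^{3/2}+z^{-3/2}$. This proves \eqref{key2}.
\end{proof}

As a first application, consider the rank one sums
\[
R_k(b)=\sum_{n\equiv k\ (\mathrm{mod}\ 2)}\frac{q^{n^2/4+bn}}{(q)_n},\qquad k=0,1.
\]
By \eqref{kernel}, $\Theta_k=\sum_{n\equiv k}q^{n^2/4}h_n$. So \eqref{key1} and \eqref{key2} give
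\begin{equation}\label{R-coeff}
R_k(0)=(q)_\infty[z^{1/2}]\Theta_k\Psi,\qquad q^{1/4}R_{1-k}(\tfrac12)=(q)_\infty[z^{3/2}]\Theta_k\Psi .
\end{equation}
Since $\phi_k\Psi\in\cJ_5$, it follows from \eqref{normalize} that
\begin{equation}\label{R-mod}
R_k(0)\in\M_{-1/40},\qquad R_k(\tfrac12)\in\M_{1/40}.
\end{equation}
This is all that Theorem \ref{thm-main} requires of these sums. For Theorems \ref{thm-9} and \ref{thm-12} we quote Rogers's evaluations \cite{Rogers}, which are (79), (94), (96) and (99) in \cite{Slater}:
\begin{equation}\label{R-prod}
R_k(0)=q^{k/4}\cA_k(q),\qquad q^{1/4}R_{1-k}(\tfrac12)=q^{k/4}\cB_k(q).
\end{equation}

\subsection{Two elementary reductions}
For $n\in\Z$ and $y\ne0$, with a fixed choice of $y^{1/2}$, put
\[
e_n(y)=\sum_j\frac{q^{j(j-n)/2}y^j}{(q)_j}=(-yq^{(1-n)/2})_\infty,\qquad
\sigma_n(y)=\frac1{(q)_\infty}\sum_{d\in n+2\Z}q^{d^2/8}y^{d/2}.
\]
Note that $\sigma_n$ depends only on the parity of $n$. Up to a power of $q$, $\sigma_n(q^\beta)$ is a single theta constant divided by $\eta$, so
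\begin{equation}\label{sigma-mod}
\sigma_n(q^\beta)^{\pm1}\in\M_{\pm(\beta^2/2-1/24)}\qquad(\beta\in\mathbb Q).
\end{equation}

\begin{lemma}\label{lem-e}
For $n\in\Z$ in \eqref{e1} and $n\ge0$ in \eqref{e2} and \eqref{e3}, we have
\begin{align}
q^{n^2/8}y^{n/2}e_{-n}(y)e_n(1/y)&=\sigma_n(y),\label{e1}\\
\frac{q^{n^2/4}e_n(y)e_n(1/y)}{(q)_n}&=\sigma_n(y)\sum_{a+b=n}\frac{q^{(a-b)^2/8}y^{(a-b)/2}}{(q)_a(q)_b},\label{e2}\\
\frac{e_n(1)e_n(1/p)}{(q)_n}&=(-1;p)_\infty\frac{p^{-n(n+1)/2}}{(p;p)_n}.\label{e3}
\end{align}
\end{lemma}
\begin{proof}
Identity \eqref{e1} is \eqref{jtp} with $z=yq^{(1+n)/2}$. By \eqref{finite},
\[
\frac{e_n(y)}{(q)_n}=e_{-n}(y)\frac{(-yq^{(1-n)/2})_n}{(q)_n}=e_{-n}(y)\sum_{a+b=n}\frac{q^{-ab/2}y^a}{(q)_a(q)_b}.
\]
As $4ab=n^2-(a-b)^2$, this and \eqref{e1} give \eqref{e2}. Finally, \eqref{e3} follows from $e_n(1)e_n(1/p)=(-p^{-n};p)_\infty$ and $(q)_n=(p,-p;p)_n$.
\end{proof}

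\begin{lemma}\label{lem-reduce}
Let $E=\binom{k+1}2-\binom{i-k}2+\binom j2$. For every $m\in\Z$,
\[
\sum_{2i-j-2k=m}\frac{q^{E}}{(q)_i(q)_j(q)_k}=\frac{(-q)_\infty}{(q)_\infty}\sum_r\frac{q^{r(3r+1)/2-mr}}{(q)_r}.
\]
\end{lemma}
\begin{proof}
Compare the coefficients of $z^n$ in $(-q/z)_\infty/(z)_\infty=(-z,-q/z)_\infty/(z^2;q^2)_\infty$ for $0<|z|<1$. This gives
\[
\sum_{i-k=n}\frac{q^{\binom{k+1}2}}{(q)_i(q)_k}=\frac1{(q)_\infty}\sum_{r\ge0}\frac{q^{\binom{n-2r}2}}{(q^2;q^2)_r}.
\]
When $2n-j=m$ we have $\binom{n-2r}2-\binom n2+\binom j2=\binom{j-r}2+\frac{r(3r+1)}2-mr$. So the left side of the lemma equals
\[
\frac1{(q)_\infty}\sum_{r\ge0}\frac{q^{r(3r+1)/2-mr}}{(q^2;q^2)_r}\sum_{j\equiv m\ (\mathrm{mod}\ 2)}\frac{q^{\binom{j-r}2}}{(q)_j}.
\]
By Euler's identity the inner sum is $\frac12q^{\binom{r+1}2}\big((-q^{-r})_\infty+(-1)^m(q^{-r})_\infty\big)$. Since $(q^{-r})_\infty=0$, this is $(-q)_r(-q)_\infty$, and the lemma follows.
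\end{proof}

\section{Nahm sums dual to Zagier's rank three examples}\label{sec-dual}

For Example $s$ we write $Q_s=\frac12n^{\mathrm T}A^\star n$ with $n=(i,j,k)^{\mathrm T}$, and $F_s(B)=f_{A^\star,B,0}(q)$. The dual triples are tabulated in \cite[Section 3]{SW}. When $Q_s$ is symmetric in $j$ and $k$, we list them up to this symmetry. Sections \ref{sec-known}--\ref{sec-12} together prove Theorem \ref{thm-main}.

\subsection{Duals of Examples 1--3 and 6}\label{sec-known}
These cases predate \cite{SW}. The sums dual to Example 6, whose matrix is the tadpole Cartan matrix of rank three, are modular by \cite[Theorem 1.2]{MW}.

For Examples 1--3 we recall Zagier's argument (see also \cite{CW2}). The full exponent of each dual sum has the form
\[
\tfrac\alpha2(j-k+hi+\nu)^2+jk+\tfrac12A_1i^2+B_1i+C_1-\tfrac1{24},
\]
where $\alpha>0$ and $(A_1,B_1,C_1)$ is a modular triple of rank one. Either $h\in\Z$, or $h\in\frac12\Z$, $A_1=\frac12$ and $B_1\in\{0,\frac12\}$. By \eqref{durfee}, summing over $j$ and $k$ produces the factor $\eta^{-1}\sum_{d\in\Z}q^{\alpha(d+hi+\nu)^2/2}$. In the first case this is independent of $i$ and multiplies $f_{A_1,B_1,C_1}$. In the second it depends only on the parity of $i$, and \eqref{R-mod} applies.

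\subsection{Dual of Example 7}
With $n=j+k$ and $d=j-k$ we have $Q_7=\frac12i(i-n)+\frac14n^2+\frac18d^2$, and
\[
\begin{array}{c|ccccc}
B^\star&(0,\frac\nu2,-\frac\nu2)&(\frac12,\frac14,-\frac14)&(-\frac12,0,0)&(-\frac12,\frac14,\frac14)&(0,\frac12,0)\\[2pt]\hline
C^\star&\nu^2/4-1/12&1/24&5/48&1/48&-1/48
\end{array}
\]
where $\nu\in\mathbb Q$. Summing over $i$ gives
\begin{equation}\label{F7}
F_7(b_1,b_2,b_3)=\sum_{j,k}\frac{q^{n^2/4+d^2/8+b_2j+b_3k}e_n(q^{b_1})}{(q)_j(q)_k}.
\end{equation}

\emph{The first three vectors.} Multiply \eqref{kernel} by $q^{m^2/4}u^m/(q)_m$, sum over $m$, and take the coefficient of $z^d$. The result is
\[
\sum_{j-k=d}\frac{q^{n^2/4}e_n(u)}{(q)_j(q)_k}
=\frac1{(q)_\infty}\sum_{a,b}\frac{q^{(a+b)^2/4+(d-a+b)^2/4}u^{a+b}}{(q)_a(q)_b}
=\frac{q^{d^2/4}e_d(u)e_{-d}(u)}{(q)_\infty}.
\]
By \eqref{e1} and $e_d(1/p)=(1+q^{-d/2})e_d(p)$, the product $q^{d^2/8}e_d(u)e_{-d}(u)$ equals $\sigma_d(1)$ for $u=1$, and equals $(q^{d/4}+q^{-d/4})^{\mp1}\sigma_d(p)$ for $u=p^{\pm1}$. We insert this in \eqref{F7}, pairing $d$ with $-d$ when $u=p^{\pm1}$:
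\begin{align*}
F_7(0,\tfrac\nu2,-\tfrac\nu2)&=\frac1{(q)_\infty}\sum_{d\in\Z}\sigma_d(1)q^{d^2/4+\nu d/2},\\
F_7(\tfrac12,\tfrac14,-\tfrac14)&=\frac1{2(q)_\infty}\sum_{d\in\Z}\sigma_d(p)q^{d^2/4},\\
F_7(-\tfrac12,0,0)&=\frac2{(q)_\infty}\sum_{d\in\Z}\sigma_d(p)q^{d^2/4+d/4}.
\end{align*}
Now \eqref{gauss} and \eqref{sigma-mod} give \eqref{goal}.

\emph{The last two vectors.} These are $B=(\beta-\frac12,\frac14+\frac\beta2,\frac14-\frac\beta2)$ with $\beta=0,\frac12$. Put $y=q^\beta$. In both cases $e_n(q^{b_1})e_n(1/y)=e_n(1)e_n(1/p)$. So \eqref{e2} and \eqref{e3} turn \eqref{F7} into
\[
F_7(B)=(-1;p)_\infty\sum_{n\ge0}\frac{p^{n^2/2}e_n(y)}{(p;p)_n\,\sigma_n(y)}.
\]
Let $\tilde e_n$ and $\tilde\sigma_n$ denote $e_n$ and $\sigma_n$ in base $p$. If $x^2=-y$, then $e_n(y)=\tilde e_n(x)\tilde e_n(-x)$. Moreover $\tilde e_n(1/x)$ equals $\tilde e_n(-x)$ if $y=1$, and $(1-xp^{-(n+1)/2})\tilde e_n(-x)$ if $y=p$. In either case $2e_n(y)=\sum_{x^2=-y}\tilde e_n(x)\tilde e_n(1/x)$. Applying \eqref{e2} and then \eqref{durfee}, both in base $p$, we get
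\[
F_7(B)=\frac{(-p;p)_\infty}{(p;p)_\infty}\sum_{x=\pm\ii p^\beta}\ \sum_{d\in\Z}\frac{\tilde\sigma_d(x)}{\sigma_d(y)}\,p^{3d^2/8}x^{d/2}.
\]
Here $x^{d/2}$ is $p^{\beta d/2}$ times a periodic function of $d$. By \eqref{weber}, \eqref{gauss} and \eqref{sigma-mod}, $F_7(B)\in\M_C$ with
\[
C=\tfrac1{48}+\big(\tfrac{\beta^2}4-\tfrac1{48}\big)-\big(\tfrac{\beta^2}2-\tfrac1{24}\big)+\big(\tfrac{\beta^2}{12}-\tfrac1{48}\big)=\tfrac1{48}-\tfrac{\beta^2}6=C^\star .
\]

\subsection{Dual of Example 8}
Here $Q_8=\frac12(i-j-k)^2+\frac14j^2+\frac12k^2$, and
\begin{gather*}
\begin{array}{c|cccc}
B^\star&(0,0,0)&(\frac12,0,0)&(-\frac12,\frac12,1)&(0,\frac12,1)\\[2pt]\hline
C^\star&-1/12&1/24&1/8&1/6
\end{array}\\[4pt]
\begin{array}{c|ccc}
B^\star&(\frac12,-\frac12,0)&(0,-\frac14,\frac12)&(-\frac12,0,1)\\[2pt]\hline
C^\star&1/24&1/24&7/24
\end{array}
\end{gather*}

\emph{The first four vectors} are $(a-b,b,2b)$ with $a,b\in\{0,\frac12\}$. We reduce them to Example 11, whose treatment in Section \ref{sec-11} uses only Section \ref{sec-pre}. First let $a>0$, and put $u=q^a$ and $t=q^{b+1/2}$. Euler's identity gives
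\[
\sum_i\frac{q^{(i-n)^2/2+(a-b)i}}{(q)_i}=(-q^{1/2+a-b})_\infty\,q^{-bn}\pi_n .
\]
We use this with $n=j+k$. Then \eqref{kernel} with $m=0$, \eqref{rogers-exp} and \eqref{orth} give
\[
\frac{F_8(a-b,b,2b)}{(-q^{1/2+a-b})_\infty}=\sum_{j,k}\frac{q^{j^2/4+\binom k2}t^k\pi_{j+k}}{(q)_j(q)_k}
=\Big\langle\Theta\,\frac{(-tz^{\pm1})_\infty}{(uz^{\pm1})_\infty}\Big\rangle .
\]
By \eqref{parseval} and \eqref{G11} below, the same bracket equals $F_{11}(a,b,2b)$. Hence
\[
F_8(a-b,b,2b)=(-q^{1/2+a-b})_\infty F_{11}(a,b,2b),
\]
and by continuity this holds for $a=0$ too. So \eqref{goal} follows from \eqref{weber} and Section \ref{sec-11}.

\emph{The last three vectors} are $B_\lambda=(\frac12,-\frac12,0)+\lambda(2,-1,-2)$ with $\lambda=0,-\frac14,-\frac12$. In the notation of Lemma \ref{lem-reduce}, the exponent of $F_8(B_\lambda)$ is $E+\frac14m^2+\lambda m$. Multiply the lemma by $q^{m^2/4+\lambda m}$, sum over $m$, and replace $m$ by $m+2r$. Euler's identity then evaluates the sum over $r$:
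\[
F_8(B_\lambda)=\frac{(-q)_\infty(-q^{1+2\lambda})_\infty}{(q)_\infty}\sum_{m\in\Z}q^{m^2/4+\lambda m}.
\]
Now \eqref{weber} and \eqref{gauss} give \eqref{goal}.

\subsection{Dual of Example 9}
Here $Q_9=\frac14\big((i-j)^2+(j-k)^2+k^2\big)$. The last row of the table gives the values of the Nahm sums.
\[
\begin{array}{c|cccc}
h&1&2&3&4\\\hline
B^\star&(0,0,0)&(\frac12,-\frac12,0)&(\frac12,0,-\frac12)&(\frac12,0,0)\\[2pt]
C^\star&-7/72&1/24&5/72&-1/72\\[2pt]
f_{A^\star,B^\star,C^\star}&\{\phi^3\Psi\}_{1/2}&\{\phi^3\Psi\}_{3/2}&\{\phi^3\Psi'\}_{2}&\{\phi^3\Psi'\}_{1}
\end{array}
\]
To prove this, apply \eqref{kernel} three times:
\[
H_m\Theta^3=\sum_{i\ge0}h_i\sum_{j,k}\frac{q^{((i-j)^2+(j-k)^2+(k-m)^2)/4}}{(q)_j(q)_k}.
\]
Now take $F=H_m\Theta^3=q^{1/8}H_m\phi^3$ in Lemma \ref{lem-key}. For $m=0$, the left sides of \eqref{key1}--\eqref{key3} are $F_9(0,0,0)$, $q^{1/4}F_9(\frac12,-\frac12,0)$ and $F_9(\frac12,0,0)$. For $m=1$, the left side of \eqref{key3} is $q^{1/4}F_9(\frac12,0,-\frac12)$. On its right side, $[z^1]H_1\phi^3\Psi'=[z^2]\phi^3\Psi'$, because $H_1=z+z^{-1}$ and $\phi^3\Psi'$ has no constant term.

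By Lemma \ref{lem-theta}, $\phi^3\Psi$ and $\phi^3\Psi'$ lie in $\cJ_9$. So \eqref{normalize} gives the last row of the table. Its entries lie in $\M_0$, which proves \eqref{goal}.

\begin{rem}
Let $\mathcal C(T_r)$ be the tadpole Cartan matrix of rank $r$. Taking $F=\Theta^r$ in \eqref{key1} shows that the Nahm sum of $\big(\frac12\mathcal C(T_r),0,-\frac{r(2r+1)}{24(2r+3)}\big)$ is $\{\phi^r\Psi\}_{1/2}$. So the case $(T_r,A_1)$ of the conjecture on pairs of Dynkin diagrams, obtained in \cite{SW} for $r=3$, holds for every $r$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm-9}]
By \eqref{half}, the $h$-th entry of the last row is $\{\phi^3\Psi\}_{h-1/2}$. Also $C^\star=\frac{h-1}4-\frac1{12}-\frac{(2h-1)^2}{72}$ in each column. With $x=q^{1/4}$, we get from \eqref{normalize} that
\[
M^{(h)}(x)=x^{1-h}(q)_\infty[z^{h-1/2}]\Theta^3\Psi .
\]
This is \eqref{M-coeff}, since $z^{1/2}\Psi=(-z,-q/z)_\infty(qz^2,q/z^2;q^2)_\infty$.

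Put $G_k(x)=x^{1-h}(q)_\infty[z^{h-1/2}](\Theta_0^2-\Theta_1^2)\Theta_k\Psi$. The substitution $x\mapsto\ii x$ fixes $\Psi$ and multiplies $\Theta_k$ by $\ii^k$. Hence the polynomial identity
\[
(\Theta_0+\Theta_1)^3=(\Theta_0^2-\Theta_1^2)(\Theta_1-\Theta_0)+2(\Theta_0^2+\Theta_1^2)(\Theta_0+\Theta_1)
\]
gives \eqref{M-prod} with $G_k$ in place of $\cF_k^{(h)}$. It remains to identify the two.

In $\Theta_0^2-\Theta_1^2=\Theta(z)\Theta(-z)$ the odd powers of $z$ cancel. Writing the two summation indices as $s\pm t$ and summing over $t$ by \eqref{jtp}, we obtain
\[
\Theta_0^2-\Theta_1^2=\frac{J_{1/2}^2}{J_1^3}\sum_{s\in\Z}(-1)^sq^{s^2/2}z^{2s}.
\]
Let $q^{k/4}\gamma(l)=(q)_\infty[z^{l-1/2}]\Theta_k\Psi$. By \eqref{period}, $\gamma(1-l)=\gamma(l)$ and $\gamma(l+5)=-q^{l+2}\gamma(l)$. Together with \eqref{R-coeff} and \eqref{R-prod}, this gives
\[
\big(\gamma(1),\dots,\gamma(6)\big)=\big(\cA_k,\ \cB_k,\ 0,\ -q\cB_k,\ -q^2\cA_k,\ -q^3\cA_k\big).
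\]
We now have $G_k(x)=x^{k+1-h}J_{1/2}^2J_1^{-3}\sum_{s\in\Z}w_s$, where
\[
w_s=(-1)^sq^{s^2/2}\gamma(h+2s),\qquad w_{s+5n}=(-1)^nq^{45n^2/2+(9s+2h-1)n}w_s .
\]
Summing each residue class of $s$ modulo $5$ by \eqref{jtp} yields
\[
G_k(x)=x^{k+1-h}\frac{J_{1/2}^2}{J_1^3}\sum_s(-1)^sq^{s^2/2}\gamma(h+2s)\,J_{\frac{45}2-|9s+2h-1|,\,45},
\]
where $-2\le s\le2$ for $h=1,2$ and $-3\le s\le1$ for $h=3,4$. In each case one term vanishes. After $q\mapsto q^4$, the other four are the four terms of \eqref{F-def}.
\end{proof}

\subsection{Dual of Example 10}
Here $Q_{10}=\frac38i^2+\frac12j(j-i)+\frac12k(k-i)$, and
\[
\begin{array}{c|ccccc}
B^\star&(0,0,0)&(\frac12,0,0)&(\frac14,\frac12,-\frac12)&(\frac14,0,-\frac12)&(\frac12,0,-\frac12)\\[2pt]\hline
C^\star&-11/120&1/120&1/12&1/120&1/30
\end{array}
\]
As in \cite{SW}, we first sum over $j$ and $k$:
\[
F_{10}(b,b_2,b_3)=\sum_i\frac{q^{3i^2/8+bi}e_i(q^{b_2})e_i(q^{b_3})}{(q)_i}.
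\]
Substituting \eqref{e2} for the first three vectors and \eqref{e3} for the last two, we get
\begin{align*}
F_{10}(b,\beta,-\beta)&=\sum_{k,l\in\{0,1\}}\sigma_{k+l}(q^\beta)R_k(b+\tfrac\beta2)R_l(b-\tfrac\beta2),\\
F_{10}(b,0,-\tfrac12)&=(-1;p)_\infty\big(R_0(2b-\tfrac12)+R_1(2b-\tfrac12)\big)\big|_{q\mapsto p}.
\end{align*}
Every argument of $R_0$ or $R_1$ that occurs is $0$ or $\frac12$. So \eqref{goal} follows from \eqref{weber}, \eqref{R-mod} and \eqref{sigma-mod}.

\subsection{Dual of Example 11}\label{sec-11}
Here $Q_{11}=\frac14(i-j)^2+\frac12(j+k)^2+\frac12k^2$. Again the last row gives the values of the Nahm sums.
\[
\begin{array}{c|ccccc}
B^\star&(0,0,0)&(\frac12,-\frac12,0)&(\frac12,0,0)&(0,\frac12,1)&(\frac12,\frac12,1)\\[2pt]\hline
C^\star&-1/16&1/48&0&1/12&3/16\\[2pt]
f_{A^\star,B^\star,C^\star}&\{\phi\vartheta_3\Psi\}_{1/2}&\{\phi\vartheta_3\Psi\}_{3/2}&\{\phi\vartheta_3\Psi'\}_{1}&\frac12\{\phi\vartheta_2\Psi\}_{0}&\{\phi\vartheta_2\Psi'\}_{1/2}
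\end{array}
\]
Take $u=0$ and $t=q^{b+1/2}$ in \eqref{rogers-exp}, and multiply by $\Theta$ using \eqref{kernel}:
\begin{equation}\label{G11}
F:=\Theta\,(-q^{b+1/2}z^{\pm1})_\infty=\sum_{i\ge0}h_i\sum_{j,k}\frac{q^{Q_{11}+b(j+2k)}}{(q)_j(q)_k}.
\end{equation}
For $b=0$ we have $F=q^{1/12}\phi\vartheta_3$. The left sides of \eqref{key1}--\eqref{key3} are then $F_{11}(0,0,0)$, $q^{1/4}F_{11}(\frac12,-\frac12,0)$ and $F_{11}(\frac12,0,0)$.

For $b=\frac12$ the left sides of \eqref{key1} and \eqref{key3} are $F_{11}(0,\frac12,1)$ and $F_{11}(\frac12,\frac12,1)$. In this case $(z^{1/2}+z^{-1/2})F=q^{-1/24}\phi\vartheta_2$, so the symmetry $z\mapsto1/z$ gives
\[
[z^{1/2}]F\Psi=\tfrac12q^{-1/24}[z^0]\phi\vartheta_2\Psi,\qquad[z^1]F\Psi'=q^{-1/24}[z^{1/2}]\phi\vartheta_2\Psi'.
\]
The products in the table lie in $\cJ_6$ by Lemma \ref{lem-theta}. So \eqref{normalize} gives the last row, and with it \eqref{goal}.

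\begin{proof}[Proof of Theorem \ref{thm-11}]
Let $\Phi=\phi\vartheta_2\Psi$, so that $F_{11}(0,\frac12,1)=\frac12q^{-1/12}\{\Phi\}_0$. Only integer powers of $z$ occur in $\Phi$. By \eqref{period}, $\{\Phi\}_{6n}=(-1)^n\{\Phi\}_0$ and $\{\Phi\}_{6n+3}=0$. With $\omega=e^{2\pi\ii/3}$, we therefore have
\[
\Phi(-1)+\Phi(-\omega)+\Phi(-\omega^{-1})=\frac{3\{\Phi\}_0}\eta\sum_{n\in\Z}(-1)^nq^{3n^2}=\frac{3\{\Phi\}_0J_3^2}{\eta J_6}.
\]
The left side is $2\Phi(-\omega)$, because $\vartheta_2$ vanishes at $z=-1$. At $z=-\omega$, \eqref{jtp} and the identity $(1-\omega x)(1-\omega^{-1}x)=(1-x^3)/(1-x)$ give
\[
\eta\phi=\frac{J_{1/2}^2J_{3/4}}{J_{1/4}J_{3/2}},\qquad\vartheta_2^2=3q^{1/6}\frac{J_3^2}{J_1^2},\qquad\vartheta_3\vartheta_4=q^{-1/12}\frac{J_2J_3}{J_1J_6}.
\]
Hence $F_{11}(0,\frac12,1)=J_{1/2}^2J_{3/4}J_2J_3/(J_{1/4}J_1^3J_{3/2})$. Now replace $q$ by $q^4$.
\end{proof}

\subsection{Dual of Example 12}\label{sec-12}
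Here $Q_{12}=P/5$, with $P$ as in Theorem \ref{thm-12}. The two vectors are $(\frac1{10},-\frac3{10},\frac25)$ and $(\frac12,-\frac12,0)$, both with $C^\star=1/40$. In the notation of Lemma \ref{lem-reduce}, the exponents are $E+\frac15m^2+\lambda m$ with $\lambda=-\frac15$ and $\lambda=0$. Multiply the lemma by $q^{m^2/5+\lambda m}$, sum over $m$, and use
\[
\tfrac15m^2+(\lambda-r)m=\tfrac15\big(m-\tfrac52(r-\lambda)\big)^2-\tfrac54(r-\lambda)^2 .
\]
With $\theta_k=\sum_{m\in\Z}q^{(m+k/2)^2/5}$, we obtain
\begin{equation}\label{F12}
\begin{aligned}
F_{12}(\tfrac1{10},-\tfrac3{10},\tfrac25)&=q^{-1/20}\frac{(-q)_\infty}{(q)_\infty}\big(R_0(0)\theta_1+R_1(0)\theta_0\big),\\
F_{12}(\tfrac12,-\tfrac12,0)&=\frac{(-q)_\infty}{(q)_\infty}\big(R_0(\tfrac12)\theta_0+R_1(\tfrac12)\theta_1\big).
\end{aligned}
\end{equation}
Both lie in $\M_{1/40}$ by \eqref{weber}, \eqref{gauss} and \eqref{R-mod}. This completes the proof of Theorem \ref{thm-main}.

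\begin{proof}[Proof of Theorem \ref{thm-12}]
Write $[a]=\oJ_{5a,50}$. Splitting $m$ modulo $5$ and using \eqref{jtp}, we have
\[
U:=\sum_{m\in\Z}q^{m^2}=[5]+2q[3]+2q^4[1],\qquad V:=\sum_{m\in\Z}q^{m^2+m}=2[4]+2q^2[2]+q^6[0].
\]
Replace $q$ by $q^5$ in \eqref{F12} and insert \eqref{R-prod}. The two sums become $J_{10}/(J_5^2J_{5,25})$ and $J_{10}/(J_5^2J_{10,25})$ times, respectively,
\begin{align*}
[3]V+q[2]U&=2\big([3][4]+q^5[1][2]\big)+q\big([2][5]+q^5[0][3]\big)+4q^2[2][3],\\
[4]U+q^4[1]V&=\big([4][5]+q^{10}[0][1]\big)+2q\big([3][4]+q^5[1][2]\big)+4q^4[1][4].
\end{align*}
Multiplying two series \eqref{jtp} and separating the terms by the parity of the sum of the indices gives
\[
\oJ_{a,m}\oJ_{b,m}=\oJ_{a+b,2m}\oJ_{m+b-a,2m}+q^a\oJ_{m+a+b,2m}\oJ_{b-a,2m}.
\]
For $m=25$ and $(a,b)=(5,10),(5,5),(10,10)$ this reads
\begin{gather*}
[3][4]+q^5[1][2]=\oJ_{5,25}\oJ_{10,25},\\
[2][5]+q^5[0][3]=\oJ_{5,25}^2,\qquad[4][5]+q^{10}[0][1]=\oJ_{10,25}^2,
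\end{gather*}
and the theorem follows.
\end{proof}

\end{document}
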